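\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{mathtools,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Roman{claim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\title[Surfaces bounded by two convex curves]{On constant mean curvature surfaces bounded by two convex curves in parallel planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

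\begin{abstract}
We show that a compact embedded surface of constant mean curvature in a slab of $\R^3$, bounded by a convex curve in each of the two boundary planes, can have any genus. Thus Meeks' convex curve conjecture does not extend to non-zero mean curvature, however small. The two curves can be congruent ovals of a cubic, or one of them can be a circle. The handles are thin rotational necks, placed near a saddle point of the sum of the torsion functions of the two planar domains. We also obtain such surfaces in $\mathbb H^2\times\R$, for every $H>0$ and with arbitrarily small horoconvex boundary curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be a compact connected surface with boundary, embedded in a Riemannian three-manifold, with principal curvatures $\kappa_1,\kappa_2$. We call $M$ an \emph{$H$-surface} if $H=(\kappa_1+\kappa_2)/2$ is a positive constant. Many results suggest that convex planar boundary curves force such surfaces, and minimal ones, to have the simplest possible topology. Shiffman \cite{shiffman} proved that a minimal annulus bounded by two convex curves in parallel planes of $\R^3$ is foliated by convex curves. Meeks \cite{meeks} then conjectured that two such curves bound no minimal surface of positive genus. This is known under symmetry assumptions \cite{schoen,meeks-white,ros}. Traizet \cite{traizet} proved it, for a given genus, when the planes are close enough; see also \cite{pearlstein} for stable surfaces.

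For $H>0$, Ros and Rosenberg \cite{ros-rosenberg} showed that an $H$-surface in a half-space, bounded by a strictly convex curve in the boundary plane, is a disk if $H$ is small in terms of the curvature of the curve. Nelli, Pipoli and Russo \cite{npr} obtained a theorem of this type in $\mathbb H^n\times\R$, also for higher order mean curvatures, when the boundary is small and horoconvex. Surfaces in $\mathbb H^2\times\R$ with two horizontal boundary curves are studied in \cite{nsst}. We refer to \cite{lopez} for a survey of open problems, and to \cite{espinar,maximo-nunes} for recent work on immersed disks spanning a circle. Immersed surfaces of higher genus spanning a circle go back to Kapouleas \cite{kapouleas}.

These two lines of research meet in the following question, which to our knowledge had no answer.
\begin{quote}
\emph{Let $M$ be an $H$-surface in a slab of $\R^3$, bounded by one convex curve in each boundary plane. Must $M$ be an annulus?}
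\end{quote}
A compact minimal surface with such a boundary lies in the slab automatically, so this is the counterpart of Meeks' conjecture for $H\neq0$. It is also the two-boundary version of the problem of Ros and Rosenberg. We answer it in the negative.

\begin{theorem*}
There is a real analytic closed curve $\Gamma\subset\R^2$ with positive curvature and the following property. For every integer $g\geq0$ and every sufficiently small $\ell>0$, the curves $\Gamma\times\{\ell\}$ and $(-\Gamma)\times\{-\ell\}$ bound an $H$-surface of genus $g$ contained in $\R^2\times[-\ell,\ell]$, where $H\to0$ as $\ell\to0$.

Moreover, for every smooth closed convex curve $\Gamma_+$ there is a real analytic closed convex curve $\Gamma_-$ such that the same holds for $\Gamma_+\times\{\ell\}$ and $\Gamma_-\times\{-\ell\}$.
\end{theorem*}

The curve $\Gamma$ is a translate of the oval of the cubic $(x_1^2-3x_2^2)(1-x_1)=1/25$. The theorem follows from a criterion for arbitrary pairs of curves, Theorem \ref{main-thm}, which is satisfied by an open set of convex pairs. In particular, Traizet's theorem fails for $H>0$. Also, in contrast with the theorem of Ros and Rosenberg, no upper bound on $H$ in terms of the curvature of the two curves forces $M$ to be an annulus. Theorem \ref{hyperbolic-thm} shows likewise that the theorem of \cite{npr} has no analogue for two boundary curves. We do not settle Meeks' conjecture itself, nor the problem with one boundary curve and arbitrary $H$.

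Thin rotational necks appear both in our construction and in \cite{npr}. There the rotation hypersurfaces are described by a first integral, and those with a small positive constant of integration, which have a thin neck, are what decides the topology: they are used as barriers to exclude handles. Here we insert such necks in order to create handles. Away from its waist, a thin neck is governed by the equation $-\Delta u=\sigma+2\pi\delta$, with $\sigma$ proportional to $H$. Hence the necks move in a potential that contains the \emph{torsion functions} of the two domains. The torsion function of a convex domain has convex level curves, but it need not be concave, so a sum of two of them can have a saddle point. Near the saddle the potential pulls the necks apart in one direction, and this balances their mutual attraction, whatever their number.

Several tools come from elsewhere. For $H=0$, balancing conditions in terms of Green functions are the basis of Traizet's proof \cite{traizet}. The weighted estimates on the catenoid follow Mazzeo--Pacard--Pollack \cite{mpp}, who join two surfaces by one neck. The splitting into an inner and an outer equation is in the spirit of del Pino--Kowalczyk--Wei \cite{dkw}. The limit position of the necks is Stieltjes' equilibrium at the zeros of a Hermite polynomial \cite[Section 6.7]{szego}. We prove what we need of these; the new point is the role of the torsion functions.

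The paper is organized as follows. Section \ref{sec:necks} describes the rotational necks, and Section \ref{sec:estimates} contains estimates for their perturbations. In Section \ref{sec:torsion} we find convex domains whose torsion functions have the required saddle point. In Section \ref{sec:balance} we determine the position of the necks. The surfaces are constructed in Section \ref{sec:main}.

\section{Rotation \texorpdfstring{$H$}{H}-surfaces with a thin neck}
\label{sec:necks}

We write points of $\R^3$ as $(x,t)$ with $x\in\R^2$, and $e_3$ is the vertical unit vector. The mean curvature with respect to a unit normal $\nu$ is $\frac12\Div\nu$, so it is positive for a sphere with its outward normal.

Rotate the curve $t=\lambda(\rho)$ about the $t$-axis and orient the resulting surface by its downward normal. Its mean curvature satisfies
\[
2H\rho=\frac{d}{d\rho}\left(\frac{\rho\,\dot\lambda}{(1+\dot\lambda^2)^{1/2}}\right).
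\]
For constant $H$ we obtain the Euclidean version of the first integral used in \cite{npr}:
\begin{equation}\label{first-integral}
\frac{\rho\,\dot\lambda}{(1+\dot\lambda^2)^{1/2}}=H\rho^2+d.
\end{equation}
If $H,d>0$ and $4Hd<1$, the profile starts with vertical tangent at the smaller root $\rho_-$ of $H\rho^2-\rho+d$. We normalize $\lambda(\rho_-)=0$. Reflection across $\{t=0\}$ then gives the neck of an unduloid.

\begin{remark}\label{rmk:guide}
Take $d=\eps$ and $H=\sigma\eps/2$, with $\sigma$ fixed and $\eps\to0$. For fixed $\rho>0$, \eqref{first-integral} gives
\[
\lambda(\rho)=\eps\left(\log\frac2\eps-u(\rho)+o(1)\right),\qquad u(\rho)=-\log\rho-\frac{\sigma\rho^2}{4},
\]
and $-\Delta u=\sigma+2\pi\delta_0$. After dilation by $1/\eps$, the neck converges to the solution of \eqref{first-integral} with $H=0$ and $d=1$, which is the catenoid. This remark only serves as a guide: our surfaces will look like the catenoid at scale $\eps$, and like graphs of the above form at scale $1$.
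\end{remark}

Set $\omega=(\cos\theta,\sin\theta)$. The catenoid and its unit normal are
\[
X(s,\theta)=(\cosh s\;\omega,\ s),\qquad \nu(s,\theta)=(\sech s\;\omega,\ -\tanh s).
\]
The induced metric is $\cosh^2s\,(ds^2+d\theta^2)$, and the second fundamental form has squared norm $2\sech^4s$. We perturb the catenoid along a field which is vertical on the ends. Fix a smooth even function $\vartheta\colon\R\to[0,1]$ which vanishes near $0$ and equals $1$ for $|s|\geq1$, and put
\[
\xi\coloneqq(1-\vartheta(s))\,\nu-\vartheta(s)\sgn(s)\,e_3,\qquad b\coloneqq\langle\xi,\nu\rangle>0 .
\]
For $\pm s\geq1$ we have $\xi=\mp e_3$ and $b=|\tanh s|$. Let $\mathcal H(w)$ be twice the mean curvature of $X+w\xi$. Since $X$ is minimal, only the normal component $bw$ contributes to the first variation of $\mathcal H$. Hence
\begin{equation}\label{expansion}
\cosh^2s\;\mathcal H(w)=-\mathcal Lw+Q(w),\qquad
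\mathcal Lw\coloneqq(\partial_s^2+\partial_\theta^2+2\sech^2s)(bw),
\end{equation}
where $Q$ vanishes to second order at $w=0$.

Rotations about horizontal axes give solutions of $\mathcal LJ=0$, namely
\[
J_\beta\coloneqq b^{-1}(\sinh s+s\sech s)\langle\beta,\omega\rangle,\qquad\beta\in\R^2.
\]
On the two ends they have slopes of opposite sign:
\begin{equation}\label{tilt}
J_\beta=\pm\Big(\cosh s+\frac{s}{\sinh s}\Big)\langle\beta,\omega\rangle\qquad\text{for }\pm s\geq1 .
\end{equation}

\section{Estimates}
\label{sec:estimates}

Let $S\geq3$ and $Z\coloneqq[-S,S]\times S^1$. For a function $f$ on $Z$, let $|f|_m(s)$ be its $C^{m,1/2}$ norm on $Z\cap([s-1,s+1]\times S^1)$, with respect to $ds^2+d\theta^2$. We also set
\[
\|f\|_m\coloneqq\sup_{|s|\leq S}\ (\cosh s)^{-3/2}\,|f|_m(s).
\]
No constant in this section depends on $S$.

On each end $\{\pm s\geq1\}$ we can use $y=\cosh s\;\omega$ as a coordinate. The Euclidean Laplacian in $y$ satisfies $|y|^2\Delta=(\coth s\,\partial_s)^2+\partial_\theta^2$. Both this operator and $\mathcal L$ differ from $\partial_s^2+\partial_\theta^2$ by operators whose coefficients are $O(\sech^2s)$ together with all their derivatives. Therefore
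\begin{equation}\label{ends}
\big|\mathcal Lf-|y|^2\Delta f\big|_0(s)\leq C\sech^2s\;|f|_2(s)\qquad\text{for }|s|\geq2.
\end{equation}
The operator $|y|^2\Delta$ does not change if $y$ is multiplied by a constant.

\begin{lemma}\label{lem:nonlinear}
For every $B>0$ there are $\eps_1,C>0$ with the following property. Assume $0<\eps<\eps_1$, $\eps\cosh S\leq1$, and $|w|_2(s)\leq B\eps\cosh s$ for all $|s|\leq S$. Then:
\begin{enumerate}
\item $X+w\xi$ is an embedding of $Z$, and it maps $\{\pm s\geq1\}$ into $\{\pm t>0\}$;
\item $|Q(w)|_0(s)\leq C\eps^2$ for all $|s|\leq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{|s|\leq3\}$ the function $w$ is $O(\eps)$ in $C^{2,1/2}$. So this part is embedded for small $\eps$, and (2) holds for $|s|\leq2$ by Taylor's formula.

The ends $\{\pm s\geq1\}$ are the vertical graphs $t=\pm(|s|-w)$ over the variable $y$. There $|w|<|s|$: if $|s|>B$ this follows from $|w|\leq B$, and otherwise from $B\eps\cosh B<1$. The image of $\{|s|\leq1\}$ lies in $\{|y|<\cosh2\}$, so it misses the image of $\{|s|\geq2\}$. This proves (1).

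On the ends put $f=w-|s|$. Then
\begin{equation}\label{graph-H}
\mathcal H(w)=-\Div\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}=-\Delta f+A^{ijlm}(\nabla f)\,f_if_jf_{lm},
\end{equation}
where the derivatives are taken in $y$ and the functions $A^{ijlm}$ are smooth. Denote by $\partial f,\partial^2f$ the derivatives in $(s,\theta)$. The quantities $|y|\nabla f$ and $|y|^2\nabla^2f$ are linear combinations of these, with coefficients that are bounded together with their derivatives. Hence
\[
\cosh^2s\;\mathcal H(w)=-|y|^2\Delta f+\sech^2s\;\mathcal N(s,\theta,\partial f,\partial^2f),
\]
where all derivatives of $\mathcal N$ are bounded, uniformly in $s$, when its last two arguments are bounded. Since $|w|_2(s)\leq B$, Taylor's formula at $w=0$ gives
\[
|Q(w)|_0(s)\leq C\sech^2s\;|w|_2(s)^2\leq C\eps^2\qquad\text{for }|s|\geq2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inverse}
There is a linear operator $\mathcal G$, continuous from $C^{0,\gamma}(Z)$ to $C^{2,\gamma}(Z)$ for every $\gamma\in(0,1)$, such that
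\[
\mathcal L\mathcal Gf=f,\qquad\|\mathcal Gf\|_2\leq C\|f\|_0 .
\]
\end{lemma}

\begin{proof}
It suffices to solve $(\partial_s^2+\partial_\theta^2+2\sech^2s)\phi=f$ with these estimates, and to set $\mathcal Gf=\phi/b$. We split $f$ into its Fourier modes of order $n\leq1$ in $\theta$ and the remainder.

For $n=0,1$ we solve $\phi_n''+(2\sech^2s-n^2)\phi_n=f_n$ with $\phi_n(0)=\phi_n'(0)=0$. For $s\geq0$, the function $h=|\phi_n|+|\phi_n'|$ satisfies $h'\leq(1+2\sech^2s)h+|f_n|$ almost everywhere. Thus
\[
h(s)\leq e^2\int_0^se^{s-s'}|f_n(s')|\,ds'\leq C\|f\|_0\,(\cosh s)^{3/2},
\]
and similarly for $s\leq0$. The equation then bounds $\phi_n''$ in $C^{0,1/2}$.

Now let $f$ have only modes of order at least $2$. On such functions the Dirichlet problem $\phi(\pm S,\cdot)=0$ is coercive, because $4-2\sech^2s\geq2$. So it has a unique solution $\phi$ in the same class, which is of class $C^{2,\gamma}$ if $f\in C^{0,\gamma}$. Put $m(s)=\|\phi(s,\cdot)\|_{L^2(S^1)}$. Where $m>0$, the Cauchy--Schwarz inequality gives $mm''\geq\int_{S^1}\phi\,\phi_{ss}$, hence
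\[
m''\geq(4-2\sech^2s)\,m-\|f(s,\cdot)\|_{L^2(S^1)} .
\]
The function $\varpi=(\cosh s)^{3/2}$ satisfies
\[
\varpi''-(4-2\sech^2s)\,\varpi=\Big(-\frac74+\frac54\sech^2s\Big)\varpi\leq-\frac12\varpi .
\]
If $m/\varpi$ has a positive maximum $m_0$, it is attained at an interior point, where $m''\leq m_0\varpi''$. The two inequalities give $m_0\varpi\leq2\|f(s,\cdot)\|_{L^2(S^1)}$ at that point. Therefore $m\leq C\|f\|_0\,\varpi$ on $[-S,S]$. Interior and boundary elliptic estimates \cite{gt} on cylinders of bounded length now yield $\|\phi\|_2\leq C\|f\|_0$.
\end{proof}

\section{Torsion functions}
\label{sec:torsion}

The \emph{torsion function} of a bounded planar domain is the solution of $-\Delta\psi=1$ which vanishes on the boundary. We will use the theorem of Makar-Limanov \cite{makar-limanov} (see also \cite{kawohl}): \emph{if the domain is convex, then $\sqrt\psi$ is concave.}

Let $\Gamma_+,\Gamma_-\subset\R^2$ be smooth Jordan curves, bounding domains $\Omega_\pm$ with torsion functions $\psi_\pm$. On $\Omega_+\cap\Omega_-$ we set
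\[
\Psi\coloneqq\psi_++\psi_- .
\]

\begin{definition}\label{def:saddle}
The curves $\Gamma_+,\Gamma_-$ form a \emph{saddle pair} if $\Psi$ has a critical point in $\Omega_+\cap\Omega_-$ at which its Hessian has a positive eigenvalue $\mu$.
\end{definition}

Since $\Delta\Psi=-2$, the other eigenvalue is $-\mu-2$, so the critical point is non-degenerate. It is classical that $\psi$ itself need not be concave on a convex domain. This is the source of our examples.

\begin{proposition}\label{prop:pairs}
The following statements hold.
\begin{enumerate}
\item There is a real analytic closed curve $\Gamma$ with positive curvature such that $\Gamma$ and $-\Gamma$ form a saddle pair.
\item Every smooth Jordan curve $\Gamma_+$ forms a saddle pair with some real analytic closed convex curve $\Gamma_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the equilateral triangle $\{\sqrt3\,|x_2|<x_1<1\}$ consider
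\[
P(x)\coloneqq\tfrac14(x_1^2-3x_2^2)(1-x_1).
\]
Then $-\Delta P=1$. As $P$ is a product of three positive affine functions whose gradients span the plane, $\log P$ has negative definite Hessian. The maximum of $P$ is $1/27$. So the part $\Omega_+$ of the triangle where $P>1/100$ is bounded by an analytic curve with positive curvature, and $\psi_+=P-1/100$.

The point $o=(1/4,0)$ lies in $\Omega_+$, because $P(o)=3/256$, and $\partial_1^2P(o)=1/8$. Let $\Omega_-=2o-\Omega_+$. Then $\Psi(x)=\psi_+(x)+\psi_+(2o-x)$, so that $\nabla\Psi(o)=0$ and $\partial_1^2\Psi(o)=1/4$. Moving the origin to $o$ proves (1).

For (2), let $\psi$ be the torsion function of the square $(0,1)^2$. We claim that $\nabla^2\psi$ has an eigenvalue larger than $1$ at some point $y_0$. Otherwise $\nabla^2\psi$ is bounded, since its trace is $-1$. As $\psi$ vanishes on the two sides through the origin, this gives $\psi\leq C|x|^2$. On the other hand, in polar coordinates the function $f(\rho)=\int_0^{\pi/2}\psi\sin2\theta\,d\theta$ satisfies $f''+f'/\rho-4f/\rho^2=-1$ for $0<\rho<1$. Hence
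\[
f(\rho)=-\tfrac14\rho^2\log\rho+C_1\rho^2+C_2\rho^{-2},
\]
which is not $O(\rho^2)$ as $\rho\to0$. The claim follows.

By Makar-Limanov's theorem, $\Omega_*=\{\psi>\psi(y_0)/2\}$ is convex and $\nabla\psi\neq0$ on its boundary, which is therefore analytic. Its torsion function is $\psi-\psi(y_0)/2$.

For small $\tau>0$, the function $\psi_+(x)+\tau\langle\nabla\psi(y_0),x\rangle$ attains its maximum on $\overline\Omega_+$ at an interior point $x_0$. There $\nabla^2\psi_+$ is negative semidefinite with trace $-1$, so $\nabla^2\psi_+(x_0)\geq-I$. Let $\Omega_-=x_0+\tau(\Omega_*-y_0)$. By scaling,
\[
\nabla\psi_-(x_0)=\tau\nabla\psi(y_0)=-\nabla\psi_+(x_0),\qquad\nabla^2\psi_-(x_0)=\nabla^2\psi(y_0).
\]
Thus $x_0$ is a critical point of $\Psi$, and $\nabla^2\Psi(x_0)$ has a positive eigenvalue.
\end{proof}

\begin{remark}\label{rmk:open}
Among pairs of smooth convex curves, saddle pairs form an open set in the Hausdorff topology. Indeed, a convex domain close to $\Omega_\pm$ lies between two homothetic copies of $\Omega_\pm$ with ratios close to $1$. By the maximum principle the torsion functions are uniformly close, and their difference is harmonic, so they are $C^2$-close near the saddle point.

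Two ellipses never form a saddle pair, since their torsion functions are concave. Neither do two equal convex curves, by Makar-Limanov's theorem. Our construction says nothing in these cases.
\end{remark}

\section{Balanced configurations}
\label{sec:balance}

Let $G_\pm(x,y)=-\log|x-y|+K_\pm(x,y)$ be the Dirichlet Green function of $\Omega_\pm$. The function $K_\pm$ is smooth on $\Omega_\pm\times\Omega_\pm$ and harmonic in $x$. Put $K=K_++K_-$.

Fix $\sigma>0$ and $k\geq1$. Consider distinct points $q_1,\dots,q_k\in\Omega_+\cap\Omega_-$, positive numbers $\alpha_1,\dots,\alpha_k$, and functions $v^\pm\in C^2(\overline\Omega_\pm)$. In view of Remark \ref{rmk:guide} we define
\begin{equation}\label{UR}
U^\pm\coloneqq\sigma\psi_\pm+\sum_{i=1}^k\alpha_iG_\pm(\cdot,q_i)+v^\pm,\qquad
R_j^\pm\coloneqq U^\pm+\alpha_j\log|\cdot-q_j| .
\end{equation}
The function $R_j^\pm$ is of class $C^2$ near $q_j$, and there
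\begin{equation}\label{laplace-R}
\Delta R_j^\pm=\Delta v^\pm-\sigma .
\end{equation}
By \eqref{tilt}, tilting a neck at $q_j$ can absorb the gradients of $R_j^+$ and $R_j^-$ only if their sum vanishes. When all $\alpha_i=1$ and $v^\pm=0$, this sum is
\[
F_j(q)\coloneqq\sigma\nabla\Psi(q_j)+\sum_{i=1}^k\nabla_xK(q_j,q_i)-2\sum_{i\neq j}\frac{q_j-q_i}{|q_j-q_i|^2}.
\]

\begin{definition}
A $k$-tuple $p$ of distinct points of $\Omega_+\cap\Omega_-$ is a \emph{balanced configuration} if the map $F=(F_1,\dots,F_k)$ vanishes at $p$. It is \emph{non-degenerate} if moreover $DF(p)$ is invertible.
\end{definition}

\begin{proposition}\label{prop:balanced}
Let $\Gamma_+,\Gamma_-$ be a saddle pair and $k\geq1$. For all sufficiently large $\sigma$ there is a non-degenerate balanced configuration of $k$ points.
\end{proposition}

\begin{proof}
Choose Euclidean coordinates such that the saddle point is the origin and $\nabla^2\Psi(0)=\operatorname{diag}(\mu,-\mu-2)$. Put $\tau=\sigma^{-1/2}$ and $q=\tau y$. Then
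\[
\tau F_j(\tau y)=\frac{\nabla\Psi(\tau y_j)}{\tau}+\tau\sum_{i}\nabla_xK(\tau y_j,\tau y_i)-2\sum_{i\neq j}\frac{y_j-y_i}{|y_j-y_i|^2}.
\]
The right-hand side extends smoothly to $\tau=0$. There it is the gradient with respect to $y_j=(z_j,z_j')$ of
\[
E(y)\coloneqq\frac12\sum_j\big(\mu z_j^2-(\mu+2)z_j'^2\big)-2\sum_{i<j}\log|y_i-y_j| .
\]
On the set $\{z'=0,\ z_1<\dots<z_k\}$, the function $E$ tends to $+\infty$ at the boundary and at infinity. So it has a minimum point $y^*$ on this set. Since $E$ is even in $z'$, the point $y^*$ is critical for $E$.

The Hessian of $E$ at $y^*$, evaluated on a vector $(\dot z,\dot z')$, is
\[
\bigg[\mu|\dot z|^2+2\sum_{i<j}\frac{(\dot z_i-\dot z_j)^2}{(z_i-z_j)^2}\bigg]
-\bigg[(\mu+2)|\dot z'|^2+2\sum_{i<j}\frac{(\dot z_i'-\dot z_j')^2}{(z_i-z_j)^2}\bigg].
\]
Both brackets are positive definite, so $y^*$ is non-degenerate. The implicit function theorem gives a non-degenerate zero for every small $\tau>0$.
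\end{proof}

Let now $p$ be a non-degenerate balanced configuration. Fix $r_0\in(0,1/3)$ such that the closed disks $\overline D(p_j,5r_0)$ are pairwise disjoint and contained in $\Omega_+\cap\Omega_-$. The next lemma adjusts the size, position and height of the necks to a given small correction $v=(v^+,v^-)$.

\begin{lemma}\label{lem:matching}
There are $\delta,C>0$ with the following property. If $\Lambda>1/\delta$ and $\|v^\pm\|_{C^2}<\delta$, then there are $\alpha_j\in[3/4,5/4]$, $q_j\in D(p_j,r_0)$ and $c_j\in[-C,C]$, depending continuously on $v\in C^2$, such that for all $j$
\begin{align}
R_j^\pm(q_j)&=(1-\alpha_j)\Lambda+\alpha_j\log\alpha_j\mp c_j,\label{match0}\\
\nabla R_j^+(q_j)&=-\nabla R_j^-(q_j).\label{match1}
\end{align}
\end{lemma}

\begin{proof}
Set $c_j=\frac12(R_j^--R_j^+)(q_j)$. The remaining equations are
\[
1-\alpha_j-\frac1\Lambda\Big(\frac{R_j^++R_j^-}{2}(q_j)-\alpha_j\log\alpha_j\Big)=0,\qquad\nabla(R_j^++R_j^-)(q_j)=0 .
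\]
Their left-hand sides are $C^1$ functions of $(\alpha,q,1/\Lambda,v)$, with $v$ in the Banach space $C^2(\overline\Omega_+)\times C^2(\overline\Omega_-)$. For $1/\Lambda=0$ and $v=0$ they vanish at $\alpha=(1,\dots,1)$, $q=p$. At this point the Jacobian in $(\alpha,q)$ is block triangular, with diagonal blocks $-I$ and $DF(p)$. The implicit function theorem applies.
\end{proof}

\section{Surfaces of positive genus}
\label{sec:main}

We can now prove our main result. Together with Proposition \ref{prop:pairs} it gives the theorem of the Introduction, because every small $\ell>0$ equals $\eps\log(2/\eps)$ for a small $\eps>0$.

\begin{theorem}\label{main-thm}
Let $\Gamma_+,\Gamma_-$ be a saddle pair, and let $g\geq0$ be an integer. For every sufficiently large $\sigma$ there is $\eps_0>0$ such that the following holds. For $0<\eps<\eps_0$, set
\[
\ell=\eps\log(2/\eps),\qquad H=\sigma\eps/2 .
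\]
Then there is an $H$-surface $M\subset\R^3$ of genus $g$ with
\[
\partial M=(\Gamma_+\times\{\ell\})\cup(\Gamma_-\times\{-\ell\}),\qquad M\setminus\partial M\subset\R^2\times(-\ell,\ell).
\]
Its mean curvature vector points into the region enclosed by $M$ and the two planar domains $\Omega_\pm\times\{\pm\ell\}$.
\end{theorem}

\begin{remark}
We point out two consequences.
\begin{enumerate}
\item The same $\sigma$ and $\eps$ work for finitely many genera at once. So for every $g$ there is one pair of convex curves in parallel planes, and one value of $H$, for which all the genera $0,1,\dots,g$ occur.
\item For fixed $\sigma$ we have $H/\ell\to0$ as $\eps\to0$. The mean curvature is thus small even in comparison with the width of the slab.
\end{enumerate}
\end{remark}

\begin{notations*}
Put $k=g+1$. We fix $\sigma$ and a non-degenerate balanced configuration $p$ of $k$ points as in Proposition \ref{prop:balanced}, and then $r_0$ as before Lemma \ref{lem:matching}. We set $\Lambda=\log(2/\eps)$, and define $S$ by $\eps\cosh S=3r_0$. The cylinder $Z$ and its norms are those of Section \ref{sec:estimates}.

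We use two cut-off functions. The smooth function $\eta_+(s)$ is $0$ for $s\leq1$ and $1$ for $s\geq2$, and $\eta_-(s)=\eta_+(-s)$. The smooth function $\chi(r)$ is $1$ for $r\leq r_0$ and $0$ for $r\geq2r_0$.

Let $\mathcal B$ be the set of all $(v,\phi)=(v^+,v^-,\phi_1,\dots,\phi_k)$, with $v^\pm\in C^{2,1/2}(\overline\Omega_\pm)$ and $\phi_j\in C^{2,1/2}(Z)$, such that
\[
v^\pm|_{\Gamma_\pm}=0,\qquad\|v^\pm\|_{C^{2,1/2}}\leq\eps^{1/8},\qquad\|\phi_j\|_2\leq\eps^{7/4}.
\]
Throughout, $\eps$ is small, and $C$ denotes constants that depend neither on $\eps$ nor on $(v,\phi)\in\mathcal B$.
\end{notations*}

The plan is to attach to each element of $\mathcal B$ a surface with the right boundary and topology, and then to make its mean curvature constant by a fixed point argument.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $(v,\phi)\in\mathcal B$. Take $\alpha_j,q_j,c_j$ from Lemma \ref{lem:matching} and $U^\pm,R_j^\pm$ from \eqref{UR}. Put
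\[
a_j\coloneqq\eps\alpha_j,\qquad\beta_j\coloneqq\alpha_j^{-1}\nabla R_j^+(q_j).
\]
When dealing with the $j$-th neck, we regard functions of $x$ as functions on $Z$ by means of
\[
x=q_j+a_j\cosh s\;\omega,\qquad r\coloneqq|x-q_j|=a_j\cosh s .
\]
At $s=\pm S$ we have $r=3\alpha_jr_0>2r_0$, and $x$ always lies in $D(p_j,19r_0/4)$. On this disk $R_j^\pm$ is bounded in $C^{2,1/2}$. By \eqref{match1}, the function
\[
T_j^\pm\coloneqq\alpha_j^{-1}\big(R_j^\pm(x)-R_j^\pm(q_j)\big)\mp\langle\beta_j,x-q_j\rangle
\]
vanishes at $q_j$ together with its gradient. Hence
\begin{equation}\label{T-bound}
|T_j^\pm|_2(s)\leq C\eps^2\cosh^2s .
\end{equation}
We define the $j$-th neck by
\[
w_j\coloneqq a_jJ_{\beta_j}+\eta_+T_j^++\eta_-T_j^-+\phi_j,\qquad
N_j\coloneqq(q_j,\eps c_j)+a_j\,(X+w_j\xi)(Z).
\]
Since $\eps\cosh s\leq1$ on $Z$, and $\eps^{7/4}(\cosh s)^{3/2}=\eps^{1/4}(\eps\cosh s)^{3/2}$, we have
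\begin{equation}\label{w-bound}
|w_j|_2(s)\leq C\eps\cosh s .
\end{equation}
So Lemma \ref{lem:nonlinear} applies to $w_j$.

\begin{claim}\label{claim:graph}
The part $\{\pm s\geq2\}$ of $N_j$ is the graph $t=\pm\eps(\Lambda-U^\pm-e_j^\pm)$, where
\[
e_j^\pm\coloneqq\alpha_j\Big(\log(1+e^{-2|s|})\pm\frac{a_js}{\sinh s}\langle\beta_j,\omega\rangle+\phi_j\Big).
\]
As a function of $x$, it satisfies $\|e_j^\pm\|_{C^{2,1/2}}\leq C\eps^{1/4}$ on the annulus $\{r_0/2\leq r\leq2r_0\}$.
\end{claim}

\begin{proof}
On this part $t=\eps c_j\pm a_j(|s|-w_j)$. That is, $t=\pm\eps(\Lambda-u)$ with
\[
u=\Lambda\mp c_j-\alpha_j|s|+\alpha_jw_j .
\]
From $2\cosh s=2r/(\eps\alpha_j)$ we get $|s|=\Lambda-\log\alpha_j+\log r-\log(1+e^{-2|s|})$. Then \eqref{match0} gives
\[
u=R_j^\pm(q_j)-\alpha_j\log r+\alpha_j\log(1+e^{-2|s|})+\alpha_jw_j .
\]
By \eqref{tilt} and the definition of $T_j^\pm$,
\[
\alpha_jw_j=R_j^\pm(x)-R_j^\pm(q_j)+\alpha_j\Big(\pm\frac{a_js}{\sinh s}\langle\beta_j,\omega\rangle+\phi_j\Big).
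\]
Since $R_j^\pm-\alpha_j\log r=U^\pm$, we obtain $u=U^\pm+e_j^\pm$.

On the annulus, $\cosh s$ is comparable to $1/\eps$, and H\"older norms in $x$ and in $(s,\theta)$ are uniformly equivalent. There the three terms of $e_j^\pm$ are $O(\eps^2)$, $O(\eps^2\Lambda)$ and $O(\eps^{1/4})$ respectively.
\end{proof}

On $\overline\Omega_\pm\setminus\bigcup_jD(q_j,a_j\cosh2)$ define
\[
u^\pm\coloneqq U^\pm+\sum_j\chi(|x-q_j|)\,e_j^\pm .
\]
Let $M(v,\phi)$ be the union of the two graphs $t=\pm\eps(\Lambda-u^\pm)$ and of the parts $\{|s|\leq2\}$ of the necks. By Claim \ref{claim:graph}, this is a surface of class $C^{2,1/2}$ which coincides with $N_j$ over $D(q_j,r_0)$. Its boundary is the prescribed one, because $u^\pm=0$ on $\Gamma_\pm$ and $\eps\Lambda=\ell$.

We orient $M(v,\phi)$ as the catenoid, so that the normal points downwards on the upper graph and upwards on the lower one. Twice the mean curvature is $\mathcal H(w_j)/a_j$ on $N_j$. On the graphs it is $\eps(\sigma-\mathcal M(u^\pm))$, where
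\[
\mathcal M(u)\coloneqq\sigma+\Div\frac{\nabla u}{\sqrt{1+\eps^2|\nabla u|^2}} .
\]
Put $\zeta\coloneqq1-\sum_j\chi(2|x-q_j|)$. This function vanishes on the disks $D(q_j,r_0/2)$ and equals $1$ outside the disks $D(q_j,r_0)$. We will solve the system
\begin{align}
\mathcal H(w_j)&=a_j\eps\,\big(\sigma-\eta_+\Delta v^+-\eta_-\Delta v^-\big)&&\text{on }Z,\quad j=1,\dots,k,\label{inner}\\
\Delta v^\pm&=h^\pm\coloneqq\zeta\,\big(\Delta v^\pm-\mathcal M(u^\pm)\big)&&\text{on }\Omega_\pm,\label{outer}
\end{align}
where $h^\pm$ is understood to be zero on the disks $D(q_j,r_0/2)$.

\begin{claim}\label{claim:system}
If \eqref{inner} and \eqref{outer} hold, then $M(v,\phi)$ has constant mean curvature $\sigma\eps/2$.
\end{claim}

\begin{proof}
Over the annulus $\{r_0/2\leq r\leq r_0\}$ the two graphs are contained in $N_j$. There \eqref{inner} reads $\mathcal M(u^\pm)=\Delta v^\pm$. Hence $h^\pm=0$ on all of $D(q_j,r_0)$, and \eqref{outer} shows that $\Delta v^\pm=0$ on this disk. So over $D(q_j,r_0)$ equation \eqref{inner} becomes $\mathcal H(w_j)/a_j=\sigma\eps$. Outside these disks $\zeta=1$, and \eqref{outer} says that $\mathcal M(u^\pm)=0$.
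\end{proof}

\begin{claim}\label{claim:errors}
Equation \eqref{inner} is equivalent to $\mathcal L\phi_j=f_j$, where
\[
f_j\coloneqq Q(w_j)+\sum_\pm\Big(\eta_\pm\,r^2\Delta T_j^\pm-\mathcal L(\eta_\pm T_j^\pm)\Big)-\frac{\sigma r^2}{\alpha_j}(1-\eta_+-\eta_-).
\]
For all $(v,\phi)\in\mathcal B$ we have
\[
\|f_j\|_0\leq C\eps^2,\qquad\|h^\pm\|_{C^{0,1/2}(\overline\Omega_\pm)}\leq C\eps^{1/4}.
\]
\end{claim}

\begin{proof}
We have $a_j\eps\cosh^2s=r^2/\alpha_j$, and $\alpha_j\Delta T_j^\pm=\Delta v^\pm-\sigma$ by \eqref{laplace-R}. So the right-hand side of \eqref{inner}, multiplied by $\cosh^2s$, equals
\[
\frac{\sigma r^2}{\alpha_j}(1-\eta_+-\eta_-)-\sum_\pm\eta_\pm\,r^2\Delta T_j^\pm .
\]
The equivalence follows from \eqref{expansion} and $\mathcal LJ_{\beta_j}=0$.

We bound each term of $f_j$ by $C\eps^2$ in the norm $|\cdot|_0(s)$. For $Q(w_j)$ this is Lemma \ref{lem:nonlinear}. The last term is supported in $\{|s|\leq2\}$, where $r\leq C\eps$. For the middle term we use \eqref{T-bound} if $|s|\leq3$. If $|s|\geq3$ the cut-off functions are locally constant, and we combine \eqref{T-bound} with \eqref{ends}.

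On the support of $\zeta$ we have $\Delta U^\pm=\Delta v^\pm-\sigma$. Therefore
\[
\Delta v^\pm-\mathcal M(u^\pm)=-\sum_j\Delta\big(\chi(|x-q_j|)\,e_j^\pm\big)+\bigg(\Delta u^\pm-\Div\frac{\nabla u^\pm}{\sqrt{1+\eps^2|\nabla u^\pm|^2}}\bigg).
\]
The first term is $O(\eps^{1/4})$ in $C^{0,1/2}$ by Claim \ref{claim:graph}. The second one is $O(\eps^2)$, because $u^\pm$ is bounded in $C^{2,1/2}$ outside the disks $D(q_j,r_0/2)$.
\end{proof}

\begin{claim}\label{claim:fixed}
For small $\eps$, the system \eqref{inner}--\eqref{outer} has a solution in $\mathcal B$.
\end{claim}

\begin{proof}
Define $\mathcal T(v,\phi)=(\hat v,\hat\phi)$ by
\[
\hat\phi_j=\mathcal Gf_j,\qquad\Delta\hat v^\pm=h^\pm\ \text{ in }\Omega_\pm,\qquad\hat v^\pm=0\ \text{ on }\Gamma_\pm .
\]
By Claim \ref{claim:errors}, Lemma \ref{lem:inverse} and the Schauder estimates on $\Omega_\pm$,
\[
\|\hat\phi_j\|_2\leq C\eps^2\leq\eps^{7/4},\qquad\|\hat v^\pm\|_{C^{2,1/2}}\leq C\eps^{1/4}\leq\eps^{1/8}
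\]
when $\eps$ is small. So $\mathcal T$ maps $\mathcal B$ into itself.

Fix such an $\eps$ and give $\mathcal B$ the $C^2$ topology, in which it is convex and compact. If a sequence converges in $\mathcal B$, then the parameters $\alpha_j,q_j,c_j$ converge by Lemma \ref{lem:matching}. Hence $f_j$ and $h^\pm$ converge uniformly. Being bounded in $C^{0,1/2}$, they converge in $C^{0,1/4}$, so $\hat\phi_j$ and $\hat v^\pm$ converge in $C^{2,1/4}$. Thus $\mathcal T$ is continuous. By Schauder's fixed point theorem it has a fixed point, which solves the system.
\end{proof}

Let $M=M(v,\phi)$ for this solution. It has constant mean curvature $H=\sigma\eps/2$ by Claim \ref{claim:system}, and it is smooth up to the boundary by elliptic regularity.

\begin{claim}\label{claim:shape}
The surface $M$ is embedded, its interior lies in $\{|t|<\ell\}$, and it has genus $g$.
\end{claim}

\begin{proof}
Over $D(q_j,r_0)$ the surface is part of $N_j$, which is embedded by Lemma \ref{lem:nonlinear}. Outside these disks $|u^\pm|\leq C<\Lambda$. So there the upper graph lies in $\{t>0\}$ and the lower one in $\{t<0\}$. Hence $M$ is embedded.

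On the parts $\{|s|\leq2\}$ of the necks we have $|t|\leq C\eps<\ell$. In particular $u^\pm>0$ on the circles $\partial D(q_j,a_j\cosh2)$, while $u^\pm=0$ on $\Gamma_\pm$. At an interior critical point of $u^\pm$, the equation $\mathcal M(u^\pm)=0$ gives $\Delta u^\pm=-\sigma<0$. So $u^\pm$ has no interior minimum, and it is positive away from $\Gamma_\pm$. Thus the interior of the upper graph lies below $t=\ell$. It also lies above $t=-\ell$: over $D(q_j,r_0)$ it satisfies $t>\eps c_j\geq-C\eps$ by Lemma \ref{lem:nonlinear}, and elsewhere $t>0$. The lower graph is treated in the same way.

Finally, $M$ consists of two disks with $k$ holes each, joined by $k$ annuli. It is connected and orientable, with two boundary components and Euler characteristic $2-2k$. Its genus is $k-1=g$.
\end{proof}

Near $\Gamma_+\times\{\ell\}$ the enclosed region lies above the upper graph, so our normal points out of it. Since $H>0$, the mean curvature vector points into it. This proves Theorem \ref{main-thm}.
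\end{proof}

The construction tolerates a perturbation of the metric of order $\eps^2$. This gives a result in the setting of \cite{npr}. Recall that a closed curve in $\mathbb H^2$ is \emph{horoconvex} if its geodesic curvature is larger than $1$.

\begin{theorem}\label{hyperbolic-thm}
Let $H>0$, $\delta>0$, and let $g\geq0$ be an integer. There is an $H$-surface of genus $g$ in a horizontal slab of $\mathbb H^2\times\R$, bounded by one horoconvex curve in each of the two boundary slices, both of diameter less than $\delta$.
\end{theorem}

\begin{proof}
Take the saddle pair $\Gamma_\pm=\pm\Gamma$ of Proposition \ref{prop:pairs}(1), fix $\sigma$ as above, and put $\tau=\sigma\eps/(2H)$. We represent $\mathbb H^2$ as the disk $\{|x|<2\}$ with the metric $(1-|x|^2/4)^{-2}|dx|^2$. Under $(x,t)\mapsto(\tau x,\tau t)$, the metric of $\mathbb H^2\times\R$ pulls back to $\tau^2$ times
\begin{equation}\label{metric}
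e^{2\varphi}|dx|^2+dt^2,\qquad\varphi=-\log\big(1-\tau^2|x|^2/4\big).
\end{equation}
So we need a surface with mean curvature $\sigma\eps/2$ in the metric \eqref{metric}. Note that $\|\varphi\|_{C^3}\leq C\eps^2$ on a fixed disk containing $\Omega_+\cup\Omega_-$.

We keep the surfaces $M(v,\phi)$ and repeat the previous proof. Now $\mathcal H(w_j)/a_j$ is twice the mean curvature of $N_j$ in the metric \eqref{metric}, and
\[
\mathcal M(u)=\sigma+e^{-2\varphi}\Div\frac{\nabla u}{\sqrt{1+\eps^2e^{-2\varphi}|\nabla u|^2}} .
\]
Claims \ref{claim:graph} and \ref{claim:system} are unchanged, and $h^\pm$ changes by $O(\eps^2)$ in $C^{0,1/2}$.

To $f_j$ we must add the change in $\cosh^2s\;\mathcal H(w_j)$, and we check that this is $O(\eps^2)$ in $|\cdot|_0(s)$. For $|s|\leq2$ this holds because, after dilation by $1/a_j$, the metric is $O(\eps^2)$-close to the Euclidean one in $C^3$. On the ends, \eqref{graph-H} is replaced by
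\[
\mathcal H(w_j)=-e^{-2\varphi}\Div\frac{\nabla f}{\sqrt{1+e^{-2\varphi}|\nabla f|^2}},\qquad f=w_j-|s| .
\]
As in the proof of Lemma \ref{lem:nonlinear}, $\cosh^2s$ times this expression is a smooth function of $(s,\theta,\partial f,\partial^2f,\varphi,\partial\varphi)$. Its derivatives are bounded, uniformly in $s$, when the last four arguments are bounded. Now $\partial f$ and $\partial^2f$ are bounded in $C^{0,1/2}$ by \eqref{w-bound}. Also $|\varphi|_1(s)\leq C\eps^2$, since $r$ is bounded on $Z$. The estimate follows.

Thus the bounds of Claim \ref{claim:errors} persist, and Claims \ref{claim:fixed} and \ref{claim:shape} follow as before. The image of the resulting surface in $\mathbb H^2\times\R$ has mean curvature $\sigma\eps/(2\tau)=H$, and its boundary curves project onto $\pm\tau\Gamma$. As $\eps\to0$ their diameter tends to $0$. Their geodesic curvature tends uniformly to $+\infty$, because $\Gamma$ has positive curvature.
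\end{proof}

\section*{List of notations}

\begin{enumerate}
\itemsep0.4em
\item The model neck (Sections \ref{sec:necks} and \ref{sec:estimates}):
\begin{itemize}
\item $X$, $\nu$, $\xi$: the catenoid, its normal, and the direction in which it is perturbed.
\item $\mathcal H$, $\mathcal L$, $Q$: twice the mean curvature, and the two terms of its expansion \eqref{expansion}.
\item $J_\beta$: the solution of $\mathcal LJ=0$ given by tilting the neck.
\item $Z$, $\mathcal G$: the finite cylinder, and the right inverse of $\mathcal L$ on it.
\end{itemize}
\item The planar domains (Sections \ref{sec:torsion} and \ref{sec:balance}):
\begin{itemize}
\item $\psi_\pm$, $\Psi$: the torsion functions of $\Omega_\pm$ and their sum.
\item $G_\pm$, $K_\pm$: the Green functions and their regular parts.
\item $U^\pm$, $R_j^\pm$: the models for the two sheets, and their regular parts at $q_j$.
\item $F$: the map whose zeros are the balanced configurations.
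\end{itemize}
\item The construction (Section \ref{sec:main}):
\begin{itemize}
\item $\eps$, $\Lambda$, $\sigma$: parameters, with $\Lambda=\log(2/\eps)$, $\ell=\eps\Lambda$ and, in $\R^3$, $H=\sigma\eps/2$.
\item $a_j=\eps\alpha_j$, $q_j$, $\eps c_j$: the size, position and height of the neck $N_j$.
\item $v^\pm$, $\phi_j$: the corrections on the sheets and on the necks.
\end{itemize}
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{dkw} M.~del Pino, M.~Kowalczyk, J.~Wei, \emph{On De Giorgi's conjecture in dimension $N\geq9$}, Ann. of Math. \textbf{174} (2011), 1485--1569.

\bibitem{espinar} J.~M.~Espinar, \emph{The spherical cap conjecture for immersed disks}, arXiv:2609.24766.

\bibitem{gt} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{kapouleas} N.~Kapouleas, \emph{Compact constant mean curvature surfaces in Euclidean three-space}, J. Differential Geom. \textbf{33} (1991), 683--715.

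\bibitem{kawohl} B.~Kawohl, \emph{Rearrangements and convexity of level sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.

\bibitem{lopez} R.~L\'opez, \emph{Open problems on compact constant mean curvature surfaces with boundary}, arXiv:2505.01143.

\bibitem{makar-limanov} L.~G.~Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes \textbf{9} (1971), 52--53.

\bibitem{maximo-nunes} D.~Maximo, I.~Nunes, \emph{Constant mean curvature disks with circular boundary}, arXiv:2609.28929.

\bibitem{mpp} R.~Mazzeo, F.~Pacard, D.~Pollack, \emph{Connected sums of constant mean curvature surfaces in Euclidean 3 space}, J. Reine Angew. Math. \textbf{536} (2001), 115--165.

\bibitem{meeks} W.~H.~Meeks III, \emph{Lectures on Plateau's problem}, IMPA, Rio de Janeiro, 1978.

\bibitem{meeks-white} W.~H.~Meeks III, B.~White, \emph{Minimal surfaces bounded by convex curves in parallel planes}, Comment. Math. Helv. \textbf{66} (1991), 263--278.

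\bibitem{npr} B.~Nelli, G.~Pipoli, G.~Russo, \emph{On constant higher order mean curvature hypersurfaces in $\mathbb H^n\times\R$}, arXiv:2304.00349.

\bibitem{nsst} B.~Nelli, R.~Sa Earp, W.~Santos, E.~Toubiana, \emph{Uniqueness of $H$-surfaces in $\mathbb H^2\times\R$, $|H|\leq1/2$, with boundary one or two parallel horizontal circles}, arXiv:math/0703054.

\bibitem{pearlstein} R.~Pearlstein, \emph{Classification of stable minimal surfaces bounded by Jordan curves in close planes}, arXiv:math/9905047.

\bibitem{ros} A.~Ros, \emph{Embedded minimal surfaces: forces, topology and symmetries}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 469--496.

\bibitem{ros-rosenberg} A.~Ros, H.~Rosenberg, \emph{Constant mean curvature surfaces in a half-space of $\R^3$ with boundary in the boundary of the half-space}, J. Differential Geom. \textbf{44} (1996), 807--817.

\bibitem{schoen} R.~Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.

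\bibitem{shiffman} M.~Shiffman, \emph{On surfaces of stationary area bounded by two circles, or convex curves, in parallel planes}, Ann. of Math. \textbf{63} (1956), 77--90.

\bibitem{szego} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\bibitem{traizet} M.~Traizet, \emph{On minimal surfaces bounded by two convex curves in parallel planes}, Comment. Math. Helv. \textbf{85} (2010), 39--71.

\end{thebibliography}

\end{document}
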